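\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\para}{\subsubsection{}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\QZ}{\mathbb Q_p/\mathbb Z_p}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\hR}{\widehat R}
\newcommand{\hK}{\widehat K}
\newcommand{\GZ}{\underline\Gamma^Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[A short proof of the comparison theorem]{A short proof of the comparison theorem for semi-abelian schemes over a smooth curve}
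\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Trihan and Vauclair which identifies the flat cohomology of a semi-abelian scheme over a curve with the twisted syntomic complex of its logarithmic Dieudonn\'e crystal. The isomorphism is a Kummer map. It is checked over complete local rings by counting, and then over henselian local rings by approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime number $p$. An Abelian variety over a global field of characteristic $p$ has two integral $p$-adic cohomology theories. The flat cohomology of its $p$-power torsion controls rational points, and the crystalline cohomology of its Dieudonn\'e crystal controls the $L$-function. The first is recovered from the second as the fiber of $1-\varphi$, where $\varphi$ is Frobenius divided by $p$. This goes back to Bauer \cite{Ba} for good reduction and to Kato and Trihan \cite{KT} for semi-stable reduction. Trihan and Vauclair \cite{TV} completed the argument and proved the result at the level of complexes of sheaves. Our aim is a short proof of their theorem.

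Let $C$ be a separated irreducible smooth curve over $\Fp$, $z:Z\to C$ a reduced divisor, $U=C-Z$, and $C^\sharp$ the log scheme $(C,Z)$. As in \cite{TV}, a \emph{semi-Abelian scheme} is a smooth commutative group scheme whose fibers have finitely many components, the neutral one being an extension of an Abelian variety by a torus. If such a scheme $A/C$ is Abelian over $U$, it has a Dieudonn\'e crystal $D(A)$ on $C^\sharp$, and hence a twisted syntomic complex $\cS_.(-Z)(D(A))$ in $D(C_{et}^\N,\Z/p^.)$, the derived category of projective systems of $\Z/p^m$-modules. Write $A_{p^.}$ for the system of $p^m$-torsion subgroups, $\epsilon:C_{FL}\to C_{et}$ for the projection from the big flat topos, and $\GZ\mathcal F=\Ker(\mathcal F\to z_*z^{-1}\mathcal F)$ for a sheaf $\mathcal F$ of $C_{FL}$.

\begin{thm}[Thm.~\ref{main}]\label{intro}
For every semi-Abelian scheme $A/C$ which is Abelian over $U$, there is a canonical isomorphism
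$$R\epsilon_*R\GZ A_{p^.}\simeq \cS_.(-Z)(D(A))$$
in $D(C_{et}^\N,\Z/p^.)$, functorial in $A$ and $Z$. It is the only morphism between these complexes which is given over $U$ by the Kummer map.
\end{thm}

In the limit one obtains the long exact sequence relating flat cohomology vanishing at $Z$ to logarithmic crystalline cohomology (Cor.~\ref{triangle}).

\para For odd $p$, and without the uniqueness assertion, this is the main result of \cite{TV} (Thm.~1.2 there). The proof in \emph{loc.\ cit.} has two parts. The first is a comparison theorem for $p$-divisible groups on the syntomic site, based on the Fontaine--Messing sequence \cite{FM} and Breen's vanishing theorem \cite{Br}. Prismatic versions of this part are now available \cite{Mo,MaMo}. The second part replaces $A$ by a diagram of $p$-divisible groups. It requires parallel d\'evissages in derived categories of diagrams of topoi, and a comparison of several models of the syntomic complex. We know of no other treatment of this part.

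The proof below uses neither part, and no classification of $p$-divisible groups except over a finite field. It rests on three observations.

The first is that the $p$-adic syntomic complex $\cS$ has no cohomology sheaf in degree $0$. Now the flat side is the reduction of $A'[-1]$, where $A'$ is the \'etale sheaf of sections of $A$ vanishing on $Z$. A comparison morphism is therefore just a morphism of sheaves $A'\to\cH^1(\cS)$, and there is nothing to glue in a derived category.

The second is that over $k[[t]]$ the operator $\varphi$ raises the $t$-adic filtration. In positive filtration degrees, the graded pieces of both sides are then finite groups of the same order. It is enough to prove injectivity on them, and this is the Grothendieck--Messing criterion. The computation is the same at good and bad points.

The third is that closed points suffice to test an isomorphism of \'etale sheaves on $C$, and that one can return from $k[[t]]$ to the henselian local ring by Greenberg's approximation theorem.

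\para The text is arranged as follows.

\ref{prelI}, \ref{prelII}. \emph{Preliminaries}. We state the classical results to be used, and the two properties of $D(A)$ which we retain from its definition.

\ref{syn}. \emph{Twisted syntomic complexes}. We recall the definition and write it in a local coordinate.

\ref{flat}. \emph{D\'evissage of flat cohomology}. The flat side is expressed in terms of $A'$.

\ref{kum}. \emph{The Kummer map}. We construct $\kappa:A'\to\cH^1(\cS)$.

\ref{dev}. \emph{D\'evissage over complete local rings}. This is the counting argument.

\ref{comp}. \emph{The comparison theorem}. We pass to henselian rings and conclude.

\para The finiteness of the base field is used throughout. In particular we do not reprove the auxiliary result \cite[Thm.~1.1]{TV}, which concerns $p$-divisible groups over more general bases. On the other hand the parity of $p$ plays no role. That the hypothesis $p\neq2$ of \cite{TV} is inessential has been noticed before (\cite{BKK}, see \cite[Rem.~9.6]{La}).

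\para From \cite{KT} and \cite{TV} we quote only the definitions of the objects in the statement, but several ideas come from earlier work. Reading syntomic classes as extensions of Dieudonn\'e crystals is the point of view of \cite{KT}, and gluing along completions occurs in both papers. The use of extensions by $\QZ$ to encode points of a formal group comes from Serre--Tate theory \cite{Kz}. Prop.~\ref{formal} is a variant of Zink's description of a formal group as a cokernel of $1-\varphi$ \cite{Zi}. Relative perfection is due to Kato \cite{Ka1}. Greenberg's theorem serves to compare henselian and complete fields in \cite[I, Rem.~3.10]{Mi}, which \cite{TV} also uses.

\section{Preliminaries part I: $p$-bases and approximation}\label{prelI}

\subsection{Relatively perfect algebras}\label{rp}
An $\Fp[t]$-algebra $B$ is \emph{relatively perfect} if every $b\in B$ can be written uniquely as $\sum_{i=0}^{p-1}b_i^pt^i$. Such a ring is reduced. Examples are \'etale algebras, and $k[[t]]$ and $k((t))$ for a finite field $k$. The class is stable under finite products and filtered colimits.

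By \cite[\S1.1--1.2]{BM3} (see also \cite[\S1.2]{dJ}), $B$ lifts to a $p$-adically complete $\Zp[t]$-algebra $\widetilde B$ without $p$-torsion, such that each $\widetilde B/p^m$ is formally \'etale over $\Z/p^m[t]$. Thus $\widetilde B$ is functorial in $B$. It carries a functorial Frobenius lift $\sigma$ with $\sigma(t)=t^p$, and a functorial derivation $\widetilde B\to\widetilde B\,dt$. The lift of $k[[t]]$ is $\Lambda=W(k)[[t]]$.

\subsection{Approximation}
Let $R$ be the henselization of a smooth curve over $\Fp$ at a closed point, $t$ a uniformizer and $K=R[1/t]$. The completions are $\hR=k[[t]]$ and $\hK=k((t))$. Greenberg's theorem \cite[Thm.~1]{Gre} implies that $Y(R)$ is $t$-adically dense in $Y(\hR)$ for every $R$-scheme $Y$ of finite type.

\begin{lem}\label{approx}
Let $Q$ be $R$ or $K$, and let $P$ run through the finitely generated $Q$-subalgebras of $\widehat Q$.
\begin{enumerate}
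\item[(i)] There are relatively perfect $P$-algebras $P^{rp}$, functorial in $P$, such that $\widehat Q=\varinjlim P^{rp}$.
\item[(ii)] For each $P$ there is a sequence of $Q$-homomorphisms $u_n:P^{rp}\to Q$ such that $u_n(b)\to b$ for all $b\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
A relatively perfect $Q$-algebra is a $Q$-algebra with operations $\lambda_0,\dots,\lambda_{p-1}$ satisfying the identities $b=\sum\lambda_i(b)^pt^i$ and $\lambda_i(\sum b_j^pt^j)=b_i$. Every $Q$-homomorphism respects these operations. Adjoining them freely, subject to the identities, gives a left adjoint $(-)^{rp}$ to the fully faithful inclusion into all $Q$-algebras. It commutes with colimits and fixes $\widehat Q$, whence (i).

By adjunction, every $Q$-homomorphism $P\to Q$ extends to $P^{rp}$. So (ii) is Greenberg's theorem for $\Spec R[y_1,\dots,y_r]$, where the $y_i$ are generators of $P$ chosen in $\hR$.
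\end{proof}

\section{Preliminaries part II: Dieudonn\'e crystals}\label{prelII}

\subsection{$p$-divisible groups}\label{pdiv}
By an \emph{$F$-crystal} we mean a locally free crystal of finite rank with a Frobenius-linear endomorphism $F$. Its value on a $p$-adic thickening is the limit of its values modulo $p^m$. For a $p$-divisible group $H$ over an $\Fp$-scheme $X$, let $D(H)$ be the covariant Dieudonn\'e crystal, that is, the $F$-crystal which \cite{BBM} attaches to the dual of $H$. We use three classical facts.

\begin{enumerate}
\item[(F1)] The value $D(H)_X$ has a subbundle, the \emph{Hodge filtration}, with quotient $\Lie H$. The functors $D$ and $\Lie$ are exact and commute with base change. One has $D(\QZ)=\mathcal O$ with $F(1)=p$. The kernel of the linearization of $F$ on $D(H)_X$ is the Frobenius pullback of the Hodge filtration (\cite[3.3 and 4.3.10]{BBM}, \cite[\S2.5]{dJ}). So if $X$ is reduced, the Hodge filtration is the kernel of $F$ itself.

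\item[(F2)] (Dieudonn\'e.) Over a finite field $k$, the functor $H\mapsto D(H)_{W(k)}$ is an equivalence of exact categories onto the finite free $W(k)$-modules $N$ with a semi-linear $F$ such that $pN\subset FN$ (see \cite[4.2]{BBM}).

\item[(F3)] (Grothendieck--Messing.) Let $B'\to B$ be a surjection of $\Fp$-algebras whose kernel has square zero, and give the kernel the trivial divided powers. Let $H_1,H_2$ be $p$-divisible groups over $B'$. A homomorphism $s$ between their reductions to $B$ lifts to $B'$ if and only if the value of $D(s)$ on $B'$ respects the Hodge filtrations (\cite[V, Thm.~1.6]{Me}; see \cite{MM,BM1} for the comparison of the crystals).
\end{enumerate}

If $H$ is defined over a relatively perfect $B$, we write $M(H)$ for the value of $D(H)$ on $\widetilde B$. It has a connection $\nabla$ and a horizontal $\sigma$-linear map $F$. By (F1), the preimage of the Hodge filtration is
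$$M^1(H)=\{m\in M(H): Fm\in pM(H)\},$$
and $M^1$ is exact in $H$. We set $\varphi=F/p:M^1(H)\to M(H)$. The same notation is used over a finite field $k$, with $W(k)$ in place of $\widetilde B$.

\subsection{Kummer extensions}\label{kumext}
Let $G$ be an extension of an Abelian scheme by a torus over $X$, and let $x\in G(X)$. The $p$-divisible group of the $1$-motive $[\Z\to G]$, $1\mapsto x$, is an extension
$$0\to G_{p^\infty}\to G_x\to\QZ\to0$$
whose fiber over $a/p^m$, for $0\le a<p^m$, is the finite locally free scheme $\{y\in G: p^my=ax\}$ (\cite[\S10.1]{De}). A splitting amounts to a sequence $x_m\in G(X)$ with $x_0=x$ and $px_{m+1}=x_m$. We abbreviate $M(G_{p^\infty})$ to $M(G)$.

\subsection{Semi-Abelian schemes}\label{DA}
From now on $A/C$ is semi-Abelian of relative dimension $g$, and Abelian over $U$. Its neutral component $A^0$ is separated and of finite type \cite[VI$_B$, 5.5]{SGA3}. It is the neutral component of the N\'eron model of the generic fiber \cite[7.4, Prop.~3]{BLR}.

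Let $v$ be a closed point of $C$, with complete local ring $O_v$ and fraction field $K_v$. The \emph{Raynaud group} $G/O_v$ is the extension of an Abelian scheme by a torus which has the same formal completion along the closed fiber as $A^0$ \cite[IX, \S7]{SGA7}. If $v\notin Z$ it is just $A_{O_v}$. We have $G(B)=A^0(B)$ for every finite $O_v$-algebra $B$. Applying this to the finite schemes of Sect.~\ref{kumext} gives a homomorphism $\iota:G_{p^\infty}\to A_{p^\infty}$ over $K_v$. For $x\in G(O_v)$ it also gives a morphism of extensions over $K_v$,
$$\iota_x:G_x\to A_x,$$
which induces $\iota$ and the identity of $\QZ$. The same holds over finite unramified extensions of $O_v$.

The $F$-crystal $D=D(A)$ on $C^\sharp$ is defined by gluing (\cite[\S4]{KT}, \cite[\S8]{TV}). Over $U$ one takes $D(A_{p^\infty})$. Over $O_v$, for $v\in Z$, one takes the logarithmic crystal of Raynaud's $1$-motive $[\Gamma\to G]$, which is by construction an extension of $D(\Gamma\otimes\QZ)$ by $D(G_{p^\infty})$. We retain only the following, and the proof applies to any $F$-crystal with these two properties.

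\begin{enumerate}
\item[(D1)] The restriction of $D$ to $U$ is $D(A_{p^\infty})$.
\item[(D2)] For $v\in Z$, $D(\iota)$ extends to a morphism of logarithmic $F$-crystals $D(G_{p^\infty})\to D$ over $O_v$, which is injective with locally free cokernel.
\end{enumerate}

\section{Twisted syntomic complexes}\label{syn}

\subsection{Definition}\label{defS}
We follow \cite[\S5]{KT} and \cite[\S5.4--5.5]{TV}. For an $F$-crystal $D$ on $C^\sharp$ put $\Lie D=D_C/\Ker F$. This is a torsion free coherent sheaf on a smooth curve, hence a vector bundle. (In \cite{TV} the Hodge filtration is the kernel of the map from $D_C$ to the cokernel of the Verschiebung. This is again $\Ker F$, because Frobenius embeds that cokernel into $D_C$.)

Let $V$ be \'etale over $C$. Embed $V^\sharp$ in a log smooth $p$-adic formal scheme $Y$ over $\Zp$ with a Frobenius lift. Let $DR_Y$ be the de Rham complex of $D(-Z)$ on the $p$-adic logarithmic divided power envelope, and let $\Fil^1DR_Y$ be the kernel of $DR_Y\to(\Lie D)(-Z)_{|V}$. These complexes have no $p$-torsion, and $F$ is divisible by $p$ on $\Fil^1DR_Y$. With $\varphi=F/p$, let $\cS_Y$ be the mapping fiber of
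$$1-\varphi:\Fil^1DR_Y\to DR_Y.$$
By the Poincar\'e lemma \cite[Thm.~6.4]{Ka2}, a morphism between two embeddings of $V^\sharp$ induces a quasi-isomorphism on $DR_Y$, hence on $\Fil^1DR_Y$ and on $\cS_Y$. Any two embeddings are compared through their product. Descent along an embedded \'etale hypercovering thus defines $\cS\in D^+(C_{et})$, whose restriction to $V$ is canonically $\cS_Y$. We put
$$\cS_.(-Z)(D)=\cS_.=\Z/p^.\otimes^L\cS .$$
In \cite{TV} one reduces $\cS_Y$ modulo $p^m$ first and descends afterwards. The result is the same, since $\Z/p^m$ is a perfect complex of $\Z$-modules.

\subsection{Charts}\label{charts}
For each closed point $v$ of $C$ we fix a \emph{chart at $v$}. By this we mean an affine neighborhood $\Spec O$ which meets $Z$ at most in $v$, with an \'etale map $t:\Spec O\to\mathbb A^1_{\Fp}$ vanishing exactly at $v$. Put $\tau=t$ if $v\in Z$, and $\tau=1$ otherwise. The lift $\widetilde O$, with the log structure defined by $\tau$ and the Frobenius lift $\sigma$, is an embedding as above.

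Let $B$ be a relatively perfect $O$-algebra. Put $M=D_{\widetilde O}\otimes_{\widetilde O}\widetilde B$ and $M^1=\Ker(M\to \Lie D\otimes_OB)$. Since $tM\,d\log t=M\,dt$, the definition above leads to the following complex in degrees $0,1,2$:
\begin{equation}\label{S}
S(B)=[\,\tau M^1\to\tau M\oplus M\,dt\to M\,dt\,].
\end{equation}
Its differentials are $dm=((1-\varphi)m,\nabla m)$ and $d(a,\omega)=\nabla a-(1-\varphi)\omega$, where $\varphi(m\,dt)=t^{p-1}F(m)\,dt$.

As $\Lie D$ is a vector bundle, we have locally $M=N\oplus N'$ and $M^1=N\oplus pN'$. Hence $S^i(O)$ is a finite projective $\widetilde O$-module and $S^i(B)=S^i(O)\otimes_{\widetilde O}\widetilde B$. In particular the functor
$$S_1(B)=S(B)/p$$
commutes with filtered colimits.

Over the chart, $\cS$ is represented by the complex of sheaves $\Spec B\mapsto S(B)$. Its terms are limits of quasi-coherent sheaves with surjective transition maps. Consequently $\cS=R\varprojlim\cS_m$, and for $V=\Spec B$ \'etale over the chart we have $R\Gamma(V,\cS)=S(B)$ and $R\Gamma(V,\cS_1)=S_1(B)$.

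\section{D\'evissage of flat cohomology}\label{flat}

Let $A'$ be the kernel of $A\to z_*A_Z$ on the small \'etale site of $C$. For an algebra $B$ over a chart we write likewise $A'(B)=\Ker(A(B)\to A(B/\tau))$.

\begin{prop}\label{flatside}
There is an isomorphism, functorial in $A$ and $Z$,
$$R\epsilon_*R\GZ A_{p^.}\simeq\Z/p^.\otimes^LA'[-1].$$
\end{prop}

\begin{proof}
Put $\Psi=R\epsilon_*R\GZ$. In the big site, $Z$ is a subobject of the final object. So if $I$ is injective, $z^{-1}I$ is injective and $I\to z_*z^{-1}I$ is onto. It follows that $\Psi(\mathcal F)$ is the fiber of $R\epsilon_*\mathcal F\to z_*R\epsilon_*z^{-1}\mathcal F$. The same holds for systems of $\Z/p^.$-modules, on which $\Psi$ is therefore computed termwise.

A smooth commutative group scheme $E$ is acyclic for $\epsilon_*$ \cite[Thm.~11.7]{Gr}, and $E\to z_*E_Z$ is onto on $C_{et}$ by Hensel's lemma. Hence $\Psi(E)=A'$ for every open subgroup $E$ of $A$ containing $A^0$.

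Multiplication by $p^m$ on $A$ is flat, because it is so on each fiber. Its image is thus such an open subgroup, and $\Psi(A/p^m)=0$. The truncation triangle of $\Z/p^.\otimes^LA$ now gives $\Psi(A_{p^.})\simeq\Psi(\Z/p^.\otimes^LA)[-1]$. Finally the natural map $\Z/p^.\otimes^L\Psi(A)\to\Psi(\Z/p^.\otimes^LA)$ is invertible, since each $\Z/p^m$ is perfect.
\end{proof}

Neither $A'$ nor $D(A)$ changes when $A$ is replaced by $A^0$. \emph{We assume from now on that $A=A^0$.}

\section{The Kummer map}\label{kum}

\subsection{Over $U$}\label{kumU}
Let $V$ be affine and \'etale over $U$, and let $x\in A(V)$. By (D1) and (F1), the extension $A_x$ gives a short exact sequence of syntomic complexes for every embedding of $V$. The element $1$ is a $0$-cocycle in the syntomic complex of $D(\QZ)$. We call its boundary
$$\kappa(x)\in H^1(V,\cS)$$
the \emph{Kummer class} of $x$. It does not depend on the embedding. Let us describe it in a chart, where it makes sense over any relatively perfect algebra.

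\begin{defn}
Let $G$ be an extension of an Abelian scheme by a torus over a relatively perfect $B$. A \emph{marking} of $x\in G(B)$ is an element $e\in M^1(G_x)$ with image $1$ in $M(\QZ)=\widetilde B$.
\end{defn}

Markings form a torsor under $M^1(G)$. Since $1$ is horizontal and fixed by $\varphi$, we have
$$de=((1-\varphi)e,\nabla e)\in M(G)\oplus M(G)\,dt.$$
Markings can be added. Indeed $G_x$, $G_y$ and $G_{x+y}$ are the pullbacks, along $(1,0)$, $(0,1)$ and $(1,1)$, of the extension of $(\QZ)^2$ defined by $(x,y):\Z^2\to G$. In the module of that extension, the sum of a marking $e$ of $x$ and a marking $e'$ of $y$ is a marking of $x+y$, and $d(e+e')=de+de'$.

Suppose that $B$ is a relatively perfect algebra over a chart and that $\Spec B$ maps to $U$. Taking $G=A_B$ we get a homomorphism, natural in $B$,
\begin{equation}\label{kappaB}
\kappa:A(B)\to H^1(S(B)),\qquad x\mapsto[de].
\end{equation}
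When $B$ is \'etale this is the Kummer class.

\subsection{Over complete local rings}\label{kumloc}
Fix a closed point $v$ and its chart. Let $\hR=k[[t]]$ be a finite unramified extension of $O_v$, and let $G$ be the Raynaud group over $\hR$. For $n\ge1$ put
$$A(t^n)=\Ker(A(\hR)\to A(\hR/t^n))=\Ker(G(\hR)\to G(\hR/t^n)).$$
Let $M^1\subset M$ be the $\Lambda$-modules of Sect.~\ref{charts} for $B=\hR$. By (D2), or trivially if $v\notin Z$, the module $M(G)$ is a direct summand of $M$, and the inclusion respects $F$ and $\nabla$. Consider the complex
$$S^+=[\,tM^1\to tM\oplus M\,dt\to M\,dt\,].$$
It equals $S(\hR)$ if $v\in Z$, and is a subcomplex of $S(\hR)$ otherwise.

If $x\in A(t^n)$, the sequence $x_m=0$ defines a splitting $s_n$ of $G_x$ over $\hR/t^n$. Evaluating $D(s_n)$ at $1$ on the thickening $\Lambda/t^n\to\hR/t^n$ gives an element $e_n\in M(G_x)/t^n$.

\begin{lem}\label{normal}
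Every $x\in A(t^n)$ has a marking $e\in M^1(G_x)$ which lifts $e_n$. For such a marking, $(1-\varphi)e\in t^nM(G)$.
\end{lem}

\begin{proof}
The map $D(s_n)$ respects the Hodge filtrations over $\hR/t^n$, so $e_n$ lifts to $M^1(G_x)$. The image of this lift in $\Lambda$ lies in $1+t^n\Lambda$, and dividing by it gives $e$. From $Fe_n=pe_n$ we get $p(1-\varphi)e\in t^nM(G_x)$. We conclude because $\Lambda/t^n$ has no $p$-torsion and $M(G)$ is a direct summand of $M(G_x)$.
\end{proof}

Call a marking of $x\in A(t)$ \emph{normalized} if it lifts $e_1$. Normalized markings form a torsor under $M^1(G)\cap tM(G)=tM^1(G)$, and a sum of normalized markings is normalized. By the lemma, $de$ is a cocycle of $S^+$ when $e$ is normalized. This defines a homomorphism
$$\kappa^+:A(t)\to H^1(S^+).$$
We define $\kappa:A'(\hR)\to H^1(S(\hR))$ to be $\kappa^+$ if $v\in Z$, and (\ref{kappaB}) if $v\notin Z$. In the second case $\kappa$ is compatible with $\kappa^+$.

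\subsection{Gluing}\label{glue}
Let $v\in Z$, and let $B$ be \'etale over the chart at $v$. Its $t$-adic completion $\widehat B$ is a finite product of rings $\hR$ as above. The sequence $0\to B\to B[1/t]\oplus\widehat B\to\widehat B[1/t]\to0$ is exact. So is the sequence of lifts, whose terms are $p$-adically complete without $p$-torsion. Hence we have an exact sequence
\begin{equation}\label{MV}
0\to S(B)\to S(B[1/t])\oplus S(\widehat B)\to S(\widehat B[1/t])\to0 .
\end{equation}

Let $x\in A'(B)$. Choose a normalized marking $\hat e$ over $\widehat B$. Through $\iota_x$ it becomes a marking in $M^1(A_x)$ over $\widehat B[1/t]$. Call a marking $e$ of $x$ over $B[1/t]$ \emph{integral} if
$$e-\hat e\in S^0(\widehat B)\subset S^0(\widehat B[1/t]).$$
This condition does not depend on $\hat e$, and is stable under sums. By (\ref{MV}) in degree $0$, integral markings exist and form a torsor under $S^0(B)$. For an integral marking, $de=d\hat e+d(e-\hat e)$ lies in $S^1(\widehat B)$, and hence in $S^1(B)$ by (\ref{MV}) in degree $1$. We obtain a homomorphism
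$$\kappa:A'(B)\to H^1(S(B)),\qquad x\mapsto[de].$$
It is natural in $B$, and compatible with the maps $\kappa$ already defined for $B[1/t]$ and for the factors of $\widehat B$.

The open set $U$ and the charts at the points of $Z$ cover $C$, and their overlaps lie in $U$. On the overlaps all our maps are the Kummer class. They therefore define a morphism of sheaves
$$\kappa:A'\to\cH^1(\cS).$$

\section{D\'evissage over complete local rings}\label{dev}

We keep the notation of Sect.~\ref{kumloc}.

\subsection{The formal group}
The following lemma identifies $(1-\varphi)e$ with an obstruction to deformation.

\begin{lem}\label{GM}
Let $x\in A(t^n)$, and let $e$ be as in Lem.~\ref{normal}. If $(1-\varphi)e\in t^nM^1+t^{n+1}M$, then $x\in A(t^{n+1})$.
\end{lem}

\begin{proof}
Write $(1-\varphi)e=t^nb$ with $b\in M(G)$. By assumption $b\in M^1+tM$, so $Fb\in(p,t)M\cap M(G)=(p,t)M(G)$. By (F1) over $k$, this means that $b\in M^1(G)+tM(G)$. Therefore
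\begin{equation}\label{hodge}
\varphi(e)=e-t^nb\in M^1(G_x)+t^{n+1}M(G_x).
\end{equation}

The ring $\Lambda/t^{n+1}$ has no $p$-torsion, and its ideal $(t^n)$ has square zero. So the ideal $(p,t^n)$ has divided powers, which makes $\Lambda/t^{n+1}$ a thickening of $\hR/t^n$ with Frobenius lift $\sigma$. Evaluating $D(s_n)$ at $1$ on this thickening gives $e'\in M(G_x)/t^{n+1}$ with
$$e'\equiv e\pmod{t^n},\qquad Fe'=pe'.$$
Now $\sigma(t^n)=t^{pn}$ vanishes in $\Lambda/t^{n+1}$. Hence $Fe'=Fe$, that is, $e'=\varphi(e)$ in $M(G_x)/t^{n+1}$.

Modulo $p$ our thickening becomes $\hR/t^{n+1}\to\hR/t^n$ with the trivial divided powers, and by (\ref{hodge}) the image of $e'$ lies in the Hodge filtration. By (F3), $s_n$ lifts to $\hR/t^{n+1}$. The lift is again a splitting, since $\QZ$ is \'etale. So there is a point $x_1\in G(\hR/t^{n+1})$ which vanishes modulo $t^n$ and satisfies $px_1=x$. The kernel of $G(\hR/t^{n+1})\to G(\hR/t^n)$ is a $k$-vector space, so $px_1=0$.
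\end{proof}

\begin{prop}\label{formal}
We have $H^i(S^+)=0$ for $i\ne1$, and $\kappa^+:A(t)\to H^1(S^+)$ is bijective.
\end{prop}

\begin{proof}
The map $\varphi$ sends $t^jM\,dt$ into $t^{pj+p-1}M\,dt$, so $1-\varphi$ is bijective on $M\,dt$. Thus $S^+$ projects quasi-isomorphically onto $T_1$, where
$$T_n=[\,t^nM^1\xrightarrow{1-\varphi}t^nM\,],\qquad n\ge1.$$
The $\hR$-module $L=M/M^1$ is free, and its rank is $g$ by (D1) and (F1). Since $\varphi(t^nM^1)\subset t^{n+1}M$, the differential of $T_n/T_{n+1}$ is induced by the inclusion of $M^1$ in $M$. It is injective, with cokernel $t^nL/t^{n+1}L$. Hence $H^0(T_1/T_n)=0$, and the groups $E_n=H^1(T_1/T_n)$ fit into exact sequences
$$0\to t^nL/t^{n+1}L\to E_{n+1}\to E_n\to0.$$
Moreover $T_1=\varprojlim T_1/T_n$, with surjective transition maps. So $H^0(T_1)=0$ and $H^1(T_1)=\varprojlim E_n$.

By Lem.~\ref{normal}, $\kappa^+$ induces maps $A(t)/A(t^n)\to E_n$. By Lem.~\ref{GM}, the induced maps $A(t^n)/A(t^{n+1})\to t^nL/t^{n+1}L$ are injective. Both groups have $|k|^g$ elements, so these maps are bijective. By induction $A(t)/A(t^n)\simeq E_n$, and we pass to the limit.
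\end{proof}

\subsection{The closed fiber}

\begin{prop}\label{complete}
We have $H^i(S(\hR))=0$ for $i\neq1$. The map $\kappa:A'(\hR)\to H^1(S(\hR))$ is surjective, and its kernel is finite of order prime to $p$.
\end{prop}

\begin{proof}
For $v\in Z$ this is Prop.~\ref{formal}. Let $v\notin Z$. Then $A(\hR)/A(t)=A(k)$, and $S(\hR)/S^+$ is the complex $1-\varphi:M^1(A_k)\to M(A_k)$. In view of Prop.~\ref{formal}, it suffices to show that this differential is injective, and that the induced map $\bar\kappa:A(k)\to\Coker(1-\varphi)$ is surjective with kernel of order prime to $p$. We use (F2).

The kernel of $1-\varphi$ is $\Hom(\QZ,A_{k,p^\infty})$, which is zero since $A(k)$ is finite. If $\bar\kappa(x)=0$, then $x$ has a marking fixed by $\varphi$, so $A_x$ splits. Thus $x\in\bigcap_m p^mA(k)$, a group of order prime to $p$.

Finally let $a\in M(A_k)$. The module $M(A_k)\oplus W(k)e$ with $Fe=p(e-a)$ satisfies the condition in (F2). It comes from an extension $H$ of $\QZ$ by $A_{k,p^\infty}$, and $(1-\varphi)e=a$. The extensions $H_{p^m}$ of $\Z/p^m$-modules have compatible classes in $H^1_{fl}(k,A_{p^m})$. This group is $A(k)/p^m$, because $H^1(k,A)=0$ by Lang's theorem. So there is an $x\in A(k)$ such that the extensions $H_{p^m}$ and $(A_x)_{p^m}$ are isomorphic for all $m$. These isomorphisms form a projective system of non empty finite sets. Hence $H\simeq A_x$ as extensions, and $\bar\kappa(x)=[a]$.
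\end{proof}

Every non empty closed subset of a scheme of finite type over $\Fp$ contains a closed point. So a sheaf on $C_{et}$ vanishes as soon as its geometric stalks above closed points vanish.

\begin{cor}\label{H0}
We have $\cH^0(\cS)=0$. Consequently, for every Abelian sheaf $\mathcal F$ on $C_{et}$,
\begin{equation}\label{adj}
\Hom(\mathcal F,\cH^1(\cS))=\Hom(\mathcal F[-1],\cS)=\Hom(\Z/p^.\otimes^L\mathcal F[-1],\cS_.),
\end{equation}
where the last group is taken in $D(C^\N_{et},\Z/p^.)$.
\end{cor}

\begin{proof}
Let $B$ be a domain which is \'etale over the chart at $v$, and let $\hR$ be its completion at a point above $v$. The map $\widetilde B\to\Lambda$ is injective, because it is so modulo $p$. Hence $H^0(S(B))\subset H^0(S(\hR))=0$, and the stalks of $\cH^0(\cS)$ above $v$ vanish. This gives the first equality. The second is the adjunction between $\Z/p^.\otimes^L(-)$ and $R\varprojlim$, since $\cS=R\varprojlim\cS_m$.
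\end{proof}

\section{The comparison theorem}\label{comp}

By (\ref{adj}), the Kummer map defines a morphism
$$c_.:\Z/p^.\otimes^LA'[-1]\to\cS_. .$$

\subsection{Henselian local rings}

\begin{prop}\label{iso}
The morphism $c_.$ is an isomorphism.
\end{prop}

\begin{proof}
It is the reduction of a morphism $A'[-1]\to\cS$, so it suffices to treat $c_1$. Up to sign, $c_1$ induces on cohomology sheaves the following maps deduced from $\kappa$, where the subscript $p$ denotes $p$-torsion:
$$\alpha:A'_p\to\cH^1(\cS)_p\simeq\cH^0(\cS_1),\qquad\beta:A'/p\to\cH^1(\cS_1).$$
We must show that $\alpha$ and $\beta$ are bijective and that $\cH^2(\cS_1)=0$.

Fix a closed point $v$. Let $R$ be the henselization, at a point above $v$, of a scheme \'etale over the chart at $v$, and let $K=R[1/t]$. Taking the colimit over affine \'etale neighborhoods gives maps
$$\alpha_R:A'(R)_p\to H^0(S_1(R)),\qquad\beta_R:A'(R)/p\to H^1(S_1(R)).$$
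A strict henselization at $v$ is a filtered colimit of such rings $R$, so we may work with these maps. By Sect.~\ref{kum}, they are compatible with the analogous maps for $\hR$. Also $\beta_R$ is compatible with the maps $\beta_B:A(B)/p\to H^1(S_1(B))$ which (\ref{kappaB}) provides for relatively perfect $K$-algebras $B$. By Prop.~\ref{complete}, $\alpha_{\hR}$ and $\beta_{\hR}$ are bijective and $H^2(S_1(\hR))=0$.

\smallskip
\emph{Step 1. The map $\alpha$ is bijective, $\beta$ is injective, and $\cH^2(\cS_1)=0$.}

First we note that
\begin{equation}\label{inj}
H^i(S_1(R))\to H^i(S_1(\hR))\quad\text{is injective.}
\end{equation}
Indeed, by Lem.~\ref{approx}, a class in the kernel dies over some $P^{rp}$, and $R\to P^{rp}$ has a retraction.

Next, for $x\in A(R)$, the $R$-scheme $\{y\in A:py=x\}$ has finitely many $\hR$-points. By Greenberg's theorem they are all defined over $R$. Hence $A'(R)_p=A'(\hR)_p$, and $A'(R)/p\to A'(\hR)/p$ is injective. Together with (\ref{inj}), this reduces the three assertions to those known for $\hR$.

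\smallskip
\emph{Step 2. The map $\beta_K:A(K)/p\to H^1(S_1(K))$ is injective.}

Step 1 holds at every closed point, so the cone of $c_1$ is concentrated in degree $1$. For $V$ affine and \'etale over $U$, both maps
$$A(V)/p\to H^1(V,\Z/p\otimes^LA'[-1])\to H^1(V,\cS_1)$$
are therefore injective. Now $\Spec K$ is a limit of such schemes $V$.

\smallskip
\emph{Step 3. The map $\beta_R$ is surjective.}

Let $\xi\in H^1(S_1(R))$, and choose $x\in A'(\hR)$ with $\beta_{\hR}(x)=\xi$. We apply Lem.~\ref{approx} with $Q=K$. For $P\subset\hK$ large enough, $x$ comes from a point of $A(P)$, and the equality $\beta(x)=\xi$ already holds in $H^1(S_1(P^{rp}))$. The homomorphisms $u_n$ then give points $x_n\in A(K)$ with
$$\beta_K(x_n)=\xi,\qquad x_n\to x\ \text{ in }A(\hK).$$
By Step 2 we can write $x_n=x_1+py_n$ with $y_n\in A(K)$. The group $A(\hK)$ is compact, since $A_K$ is proper and $\hK$ is a local field. Passing to a subsequence, we may assume that $y_n\to y$. Then $x=x_1+py$, and so
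$$x=x_n+p(y-y_n).$$
For large $n$, the point $y-y_n$ lies in the open subgroup $A'(\hR)$. Thus $x_n\in A(K)\cap A'(\hR)=A'(R)$ and $\beta_{\hR}(x_n)=\xi$. By (\ref{inj}), $\beta_R(x_n)=\xi$.
\end{proof}

\subsection{Semi-Abelian schemes over $C$}
It remains to see that $c_.$ is canonical and functorial.

\begin{lem}\label{unique}
Let $\mathcal F$ be an Abelian sheaf on $C_{et}$. Two morphisms $\Z/p^.\otimes^L\mathcal F[-1]\to\cS_.$ which agree on a dense open subset of $C$ are equal.
\end{lem}

\begin{proof}
Let $w$ be a closed point of an affine scheme $V$ \'etale over $C$. By (\ref{adj}), it suffices to show that $\cH^1(\cS)$ has no non zero section over $V$ supported at $w$. Since $\cH^0(\cS)=0$, the group of such sections is $H^1_w(V,\cS)$. As $A$ is separated, $H^0_w(V,A')=0$. So Prop.~\ref{iso} and $\cS=R\varprojlim\cS_m$ give
$$H^1_w(V,\cS)=\varprojlim_m H^1_w(V,A')_{p^m},$$
the transition maps being multiplication by $p$. This limit vanishes if $H^1_w(V,A')$ is finite. Consider the exact sequence
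$$H^0_w(V,z_*A_Z)\to H^1_w(V,A')\to H^1_w(V,A).$$
The left term is $0$ or $A(k(w))$. The right term embeds in $A(K^{sh})/A(R^{sh})$, where $R^{sh}$ is the strict henselization at $w$ and $K^{sh}$ its fraction field. This quotient is the geometric component group of the N\'eron model. Both terms are finite.
\end{proof}

\begin{thm}\label{main}
Let $A/C$ be a semi-Abelian scheme which is Abelian over $U$. In $D(C^\N_{et},\Z/p^.)$ there is a unique morphism
$$R\epsilon_*R\GZ A_{p^.}\to\cS_.(-Z)(D(A))$$
which is given over $U$ by the Kummer classes of Sect.~\ref{kumU}. It is an isomorphism, and it is functorial in $A$ and $Z$.
\end{thm}

\begin{proof}
Prop.~\ref{flatside} and Prop.~\ref{iso} provide such an isomorphism, and Lem.~\ref{unique} gives uniqueness. In particular it does not depend on the charts.

For functoriality, let $Z_1\supset Z_2$, and let $u:A_1\to A_2$ be a homomorphism, with $A_i$ Abelian outside $Z_i$. Transport the natural map between the flat sides through our isomorphisms. We get a morphism
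$$\cS_.(-Z_1)(D(A_1))\to\cS_.(-Z_2)(D(A_2)).$$
Over $C-Z_1$ it is induced by $D(u)$, because Kummer extensions are functorial. Its source is of the form $\Z/p^.\otimes^LA_1'[-1]$, so by Lem.~\ref{unique} it is the only morphism with this restriction. It is therefore the transition morphism of the syntomic complexes.
\end{proof}

Let $\Fil^1D(A)$ be the crystalline subsheaf of sections of $D(A)$ with zero image in $\Lie D(A)$, and put $R\Gamma^Z(C,T_pA)=R\varprojlim R\Gamma(C_{FL},R\GZ A_{p^m})$.

\begin{cor}\label{triangle}
The complex $R\Gamma^Z(C,T_pA)$ is canonically the mapping fiber of
$$1-\varphi:R\Gamma(C^\sharp/\Zp,\Fil^1D(A)(-Z))\to R\Gamma(C^\sharp/\Zp,D(A)(-Z)).$$
\end{cor}

\begin{proof}
Apply $R\varprojlim$ and $R\Gamma(C_{et},-)$ to Thm.~\ref{main}. By the Poincar\'e lemma, the complexes $\Fil^1DR_Y$ and $DR_Y$ of Sect.~\ref{defS} compute the two crystalline terms.
\end{proof}

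\section{Index of notations}

\noindent $\widetilde B$, $\sigma$, $\Lambda$: lifts of relatively perfect algebras, Sect.~\ref{rp}.

\noindent $M(H)$, $M^1(H)$, $\varphi$: the module of a $p$-divisible group, Sect.~\ref{pdiv}.

\noindent $G_x$: the Kummer extension of a point, Sect.~\ref{kumext}.

\noindent $\cS$, $\cS_.$: the twisted syntomic complex and its reductions, Sect.~\ref{defS}.

\noindent $\tau$, $S(B)$, $S_1(B)$: its description in a chart, Sect.~\ref{charts}.

\noindent $A'$: sections of $A$ vanishing on $Z$, Sect.~\ref{flat}.

\noindent $\kappa$, $\kappa^+$, $A(t^n)$, $S^+$: the Kummer map and its formal part, Sect.~\ref{kum}.

\end{document}
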